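\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newcommand{\proof}{\noindent{\sc Proof.}\quad}
\newcommand{\proofof}[1]{\noindent{\sc Proof} of #1.\quad}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\Del}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\sig}{\sigma}
\newcommand{\lam}{\lambda}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}
\title{Optimal positivity estimates and a characterization of blow-down\\
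for (super-)fast diffusion with Neumann boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study $u_t=\nabla\cdot(u^{m-1}\nabla u)$ for arbitrary $m\in(-\infty,1)$ under no-flux conditions in a smooth bounded domain $\Omega\subset\R^n$. Every nontrivial nonnegative $u_0\in L^1(\Om)$ is shown to generate a unique strong solution, and this solution is uniformly positive at each positive time. A variational formula in $u_0$ determines its spatial infimum at all times, up to a factor depending only on $m$ and $\Om$. This yields the optimal form of a recent estimate of Tao and Winkler. For $m>0$, a companion formula describes the supremum. Finally, for every $m<1$ we give a necessary and sufficient condition on $u_0$ for the solution to become smooth immediately.
\end{abstract}

\section{Introduction}
The subject of this paper is the instantaneous regularization of nonnegative solutions to
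\begin{equation}\label{00}
 u_t=\na\cdot(u^{m-1}\na u),\qquad m\in(-\infty,1).
\end{equation}
We refer to \cite{V} and \cite{DK} for the role of this equation in physics and geometry. Its diffusivity is large at small densities, which favors positivity, and small at large densities, which allows singularities to persist. The relevant exponents are
\[
 \beta:=\frac1{1-m},\qquad m_c:=\frac{n-2}{n}\qquad\mbox{and}\qquad s_c:=\frac{n(1-m)}2 .
\]

For the Cauchy problem in $\R^n$, data in $L^s$ with $s\ge1$ and $s>s_c$ lead to solutions that are bounded for $t>0$ (\cite{HP}, \cite{V}; see \cite{BV10} for local estimates). For general integrable data this fails when $0<m\le m_c$ (\cite{CV}, \cite{V}), and the smoothing effects between Lebesgue and Marcinkiewicz spaces have been charted in \cite{V} and, recently, in \cite{BPQ}. For $m>0$, the measures that can serve as initial data at all were characterized by Pierre through the capacity associated with $W^{2,\beta}$ (\cite{P}). For $m\le0$, solutions may vanish instantly (\cite{V92}), so that no local theory of positivity is available.

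\medskip\noindent
{\bf The Neumann problem: Two-sided estimates for arbitrary integrable data.}\quad
Throughout, $\Om\subset\R^n$, $n\ge1$, is a bounded domain with smooth boundary. We consider
\begin{equation}\label{0}
 \left\{\begin{array}{ll}
 u_t=\na\cdot(u^{m-1}\na u),\qquad & x\in\Om,\ t>0,\\[1mm]
 \frac{\partial u}{\partial\nu}=0, & x\in\partial\Om,\ t>0,\\[1mm]
 u(x,0)=u_0(x), & x\in\Om,
 \end{array}\right.
\end{equation}
under the sole assumption that
\begin{equation}\label{init}
 u_0\in L^1(\Om),\qquad u_0\ge0\qquad\mbox{and}\qquad u_0\not\equiv0 .
\end{equation}
Immediate positivity was proved in \cite{SSZ} for $n=3$, $m=-1$ and $\ln u_0\in L^1(\Om)$, and in \cite{IPS} for $m<0$ under integrability conditions on $u_0$ and $1/u_0$. The closest precedent is the work \cite{TW} of Tao and Winkler. They consider {\em locally smooth $L^1$-continuous solutions}, that is, functions in $C^0([0,\infty);L^1(\Om))\cap C^{2,1}(\bom\times(0,\infty))$ which attain $u_0$ and are positive classical solutions in $\bom\times(0,\infty)$. Let us call $u_0$ {\em regularizing} if such a solution exists. For data as in \eqref{init}, they show:
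\begin{itemize}
\item[(A)] If $u_0\in L^s(\Om)$ with $s\ge1$ and $s>s_c$, then $u_0$ is regularizing (\cite[Proposition 1.2]{TW}).
\item[(B)] If $m<m_c$ and $u_0\ge c|x-x_0|^{-2\beta}$ for some $c>0$ and $x_0\in\Om$, then $u_0$ is not regularizing (\cite[Proposition 1.7]{TW}).
\end{itemize}
For the data in (A), and for $0<q\le1\le r<\infty$ with $q<r$, their positivity estimate (\cite[Theorem 1.4]{TW}) can be written as
\begin{equation}\label{TW}
 \Big\|\frac1{u(\cdot,t)}\Big\|_{L^\infty(\Om)}\le C\zeta(\eta_0)\,t^{-\beta}+\frac{C\zeta(\eta_0)}{\|u_0\|_{L^q(\Om)}},
 \qquad \eta_0:=\bigg(\frac{\|u_0\|_{L^q(\Om)}}{\|u_0\|_{L^r(\Om)}}\bigg)^{\frac{qr}{r-q}},
\end{equation}
where for $\eta\in(0,|\Om|]$ we put
\[
 \ell(\eta):=1+\ln\frac{|\Om|}{\eta}\qquad\mbox{and}\qquad
 \zeta(\eta):=\begin{cases}\eta^{-m_c}&\mbox{if }n\ge3,\\ \ell(\eta)&\mbox{if }n=2,\\ 1&\mbox{if }n=1.\end{cases}
\]

We have two aims: to find the true size of $\inf_\Om u(\cdot,t)$ for all data in \eqref{init}, and to decide exactly which of these data are regularizing. Since unbounded solutions must be admitted, we begin with a wider solution concept. Let $\Psi(\xi):=\xi^m/m$ if $m\ne0$ and $\Psi(\xi):=\ln\xi$ if $m=0$, with $\Psi(0):=\Psi(0+)$, and let
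\[
 C^2_N:=\Big\{\vp\in C^2(\bom)\ \Big|\ \tfrac{\partial\vp}{\partial\nu}=0\mbox{ on }\partial\Om\Big\}.
\]
For $f,g\in L^1(\Om)$, the relation $\Del f\ge g$ will mean that $\io f\Del\vp\ge\io g\vp$ for all nonnegative $\vp\in C^2_N$, and similarly for $\Del f\le g$ and $\Del f=g$. These relations thus include the boundary condition. Infima of measurable functions are essential infima.

\begin{defi}
A {\em strong solution} of \eqref{0} is a nonnegative function
\[
 u\in C^0([0,\infty);L^1(\Om))\cap W^{1,1}_{loc}((0,\infty);L^1(\Om))
\]
with $u(\cdot,0)=u_0$ such that $\Psi(u(\cdot,t))\in L^1(\Om)$ and $\Del\Psi(u(\cdot,t))=u_t(\cdot,t)$ for a.e.~$t>0$.
\end{defi}
Locally smooth $L^1$-continuous solutions are strong solutions. In the larger class, no hypothesis beyond \eqref{init} is needed.

\begin{prop}\label{exist}
Let $m<1$ and assume \eqref{init}. Then \eqref{0} has exactly one strong solution.
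\end{prop}
Our estimates for this solution involve the set of test functions
\[
 \TT:=\Big\{\vp\in C^2_N\ \Big|\ \vp>0\mbox{ in }\bom,\ \io\vp=1\Big\}
\]
and, for $\vp\in\TT$, the quantity
\begin{equation}\label{N}
 N(\vp):=\inf\bigg\{a>0\ \bigg|\ \io\Phi\Big(\frac{|\Del\vp|}{a\vp}\Big)\vp\le1\bigg\},
 \qquad
 \Phi(\xi):=\begin{cases}\xi^\beta&\mbox{if }m>0,\\ \xi\ln(e+\xi)&\mbox{if }m=0,\\ \xi&\mbox{if }m<0.\end{cases}
\end{equation}
Thus $N(\vp)=\io|\Del\vp|$ if $m<0$. If $m>0$, then $N(\vp)=(\io|\Del\vp|^\beta\vp^{1-\beta})^{1/\beta}$ is the quantity in the weighted $L^1$ estimate of Herrero and Pierre (\cite{HP}). Our main result reads as follows.

\begin{theo}\label{main}
Let $m<1$. There exists $C=C(m,\Om)>0$ such that for every $u_0$ as in \eqref{init}, the strong solution of \eqref{0} satisfies
\begin{equation}\label{main1}
 \frac1C\,\Lambda(t,u_0)\le\inf_\Om u(\cdot,t)\le C\,\Lambda(t,u_0)\qquad\mbox{for all }t>0,
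\end{equation}
where
\[
 \Lambda(t,u_0):=\inf_{\vp\in\TT}\bigg\{\io u_0\vp+\big(tN(\vp)\big)^\beta\bigg\}.
\]
Moreover, $\Lambda(t,u_0)>0$ for all $t>0$.
\end{theo}
To extract an explicit bound, for $\eta\in(0,|\Om|]$ we let
\[
 \omega(\eta):=\begin{cases}
 \zeta(\eta)&\mbox{if }m<0,\\
 \zeta(\eta)/\ell(\eta)&\mbox{if }0=m<m_c,\\
 \eta^{m-m_c}&\mbox{if }0<m<m_c,\\
 \ell^m(\eta)&\mbox{if }0\le m=m_c,\\
 1&\mbox{if }m\ge0\mbox{ and }m>m_c.
 \end{cases}
\]

\begin{cor}\label{explicit}
Let $m<1$. There exists $c=c(m,\Om)>0$ such that under the assumption \eqref{init},
\begin{equation}\label{ex1}
 \inf_\Om u(\cdot,t)\ge c\min\bigg\{\Big(\frac t{\omega(\eta)}\Big)^\beta,\ \inf_{|E|\le\eta}\int_{\Om\setminus E}u_0\bigg\}
 \qquad\mbox{for all $t>0$ and $\eta\in(0,|\Om|]$.}
\end{equation}
In particular, if $0<q\le1\le r<\infty$, $q<r$ and $u_0\in L^r(\Om)$, then with $C=C(m,q,r,\Om)$,
\begin{equation}\label{ex2}
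 \Big\|\frac1{u(\cdot,t)}\Big\|_{L^\infty(\Om)}\le C\omega^\beta(\eta_0)\,t^{-\beta}+\frac{C}{\|u_0\|_{L^q(\Om)}}\qquad\mbox{for all }t>0.
\end{equation}
\end{cor}
Compared with \eqref{TW}, the factor $\zeta(\eta_0)$ has disappeared from the second summand. In the first, $\omega^\beta(\eta)/\zeta(\eta)\to0$ as $\eta\searrow0$ for all $n\ge2$ and all $m<1$.

For positive $m$, the same functional $N$ also governs the supremum.

\begin{theo}\label{sup}
Let $m\in(0,1)$. There exists $C=C(m)>0$ such that for every $u_0$ as in \eqref{init},
\[
 \frac1C\,\Sigma(Ct,u_0)\le\|u(\cdot,t)\|_{L^\infty(\Om)}\le C\,\Sigma\Big(\frac tC,u_0\Big)\qquad\mbox{for all }t>0,
\]
where
\[
 \Sigma(t,u_0):=\sup_{\vp\in\TT}\bigg\{\io u_0\vp-\big(tN(\vp)\big)^\beta\bigg\}\in(0,\infty].
\]
\end{theo}
The next result closes the gap between (A) and (B). Here $W^{2,\beta}_N$ consists of the functions in $W^{2,\beta}(\Om)$ with vanishing normal derivative, and $G:=(1-\Del)^{-1}$ is taken with Neumann conditions.

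\begin{theo}\label{char}
Assume \eqref{init}.
\begin{itemize}
\item[i)] If $m\in(0,1)$, then $u_0$ is regularizing if and only if $W^{2,\beta}_N$ is compactly embedded in $L^\beta(\Om;u_0\,dx)$.
\item[ii)] If $m=0$, then $u_0$ is regularizing if and only if $\io e^{aGu_0}<\infty$ for all $a>0$.
\item[iii)] If $m<0$, then $u_0$ is regularizing if and only if for each $\eps>0$ there exists $W\in L^\infty(\Om)$ with $\inf_\Om W>0$ and $\Del W\ge u_0-\eps W^{1/m}$.
\end{itemize}
\end{theo}
In particular, this settles the endpoint excluded in (A).

\begin{cor}\label{endpoint}
Suppose that $s_c\ge1$. Then all nontrivial nonnegative $u_0\in L^{s_c}(\Om)$ are regularizing if and only if $s_c>1$ or $n\le2$.
\end{cor}

\noindent{\bf Remark.}\quad
i) Generalized solutions for $L^1$ data belong to nonlinear semigroup theory (cf.~\cite{BCS}), and strong solutions of filtration equations were studied in \cite{BG}. The essential new ingredient of Proposition \ref{exist} is the lower bound, which controls $\Psi(u)$. We do not claim uniqueness among merely distributional solutions.

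\smallskip\noindent
ii) For Cauchy problem counterparts of Corollary \ref{endpoint}, see \cite{V} and, for the failure at $m=m_c$, \cite{CV}. Theorem \ref{char} ii) parallels the role of exponential integrability in the smoothing theory of the K\"ahler--Ricci flow (\cite{GZ}).

\smallskip\noindent
iii) Besides the estimate from \cite{HP}, we use the time monotonicity of B\'enilan and Crandall (\cite{BC}), its combination with potentials as in \cite{BV15}, a duality argument modeled on that of Baras and Pierre (\cite{BP}), and an inequality of Maz'ya and Verbitsky (\cite{MV}). The key step toward Theorem \ref{main} is to take for $\vp$ the principal eigenfunction of a Schr\"odinger operator built from $u(\cdot,t)$.

\medskip
We close with two statements on optimality. The function $u_0=\one_{B_\eps(x_0)}$ has $\eta_0=|B_\eps|$, so the first of them shows that the order of $\omega^\beta$ in \eqref{ex2} cannot be lowered for any $n$ and $m$. It also removes the loss in the time exponent in \cite[Proposition 1.8]{TW}.

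\begin{prop}\label{opt}
Let $m<1$ and $x_0\in\Om$. There exist $\eps_0>0$ and $C>0$ such that if $\eps\in(0,\eps_0)$ and $u_0$ satisfies \eqref{init} and vanishes outside $B_\eps(x_0)$, then
\[
 \inf_\Om u(\cdot,t)\le C\Big(\frac t{\omega(|B_\eps|)}\Big)^\beta\qquad\mbox{for all }t>0.
\]
Moreover, whenever $u_0$ satisfies \eqref{init} and vanishes on some ball in $\Om$, the function $t^{-\beta}\inf_\Om u(\cdot,t)$ lies between two positive constants for $t\in(0,1)$.
\end{prop}
The second explains the nonlinear form of Theorem \ref{char} iii). In the range in question, the regularizing data are not described by membership in any linear space, and consequently Theorem \ref{sup} does not extend to it.

\begin{prop}\label{sum}
If $m<\min\{0,m_c\}$, then there exist two regularizing initial data whose sum is not regularizing.
\end{prop}

\section{Preliminaries. Evolution of weighted masses}
Unless stated otherwise, $c$ and $C$ denote positive constants which depend only on $m$ and $\Om$ and may change from line to line. We write $\|\cdot\|_s$ for the norm in $L^s(\Om)$ and $u(t)$ for $u(\cdot,t)$. The kernel $H$ of the Neumann heat semigroup $(e^{\sig\Del})_{\sig\ge0}$ is symmetric, has integral one, and satisfies
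\begin{equation}\label{gauss}
 c\,\sig^{-\frac n2}e^{-\frac{C|x-y|^2}{\sig}}\le H(\sig,x,y)\le C\sig^{-\frac n2}e^{-\frac{c|x-y|^2}{\sig}}
 \qquad\mbox{for $x,y\in\bom$ and $\sig\in(0,1]$}
\end{equation}
(see \cite[Chapter 3]{GS}). We abbreviate $Pf:=\int_0^1e^{\sig\Del}f\,d\sig$. Kato's inequality will be used in the following form.

\begin{lem}\label{kato}
If $f,g\in L^1(\Om)$ and $\Del f\ge g$, then
\begin{equation}\label{mean}
 f\le e^{\sig\Del}f-\int_0^\sig e^{\tau\Del}g\,d\tau\qquad\mbox{for all }\sig>0,
\end{equation}
and $\Del f_+\ge g\one_{\{f>0\}}$. In particular, $\int_{\{f>0\}}g\le0$.
\end{lem}
\proof
For nonnegative $\vp\in C_0^\infty(\Om)$ we have $\frac d{d\tau}\io fe^{\tau\Del}\vp\ge\io ge^{\tau\Del}\vp$, which gives \eqref{mean}. Hence
\[
 e^{\sig\Del}f_+-f_+\ge\one_{\{f>0\}}(e^{\sig\Del}f-f)\ge\one_{\{f>0\}}\int_0^\sig e^{\tau\Del}g\,d\tau .
\]
We test this with a nonnegative $\vp\in C^2_N$, divide by $\sig$ and let $\sig\searrow0$. The choice $\vp\equiv1$ gives the last claim.
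\qed

This yields the contraction property and, by the scaling argument of \cite{BC}, monotonicity in time.

\begin{lem}\label{contr}
Strong solutions conserve mass, and any two of them satisfy
\begin{equation}\label{L1}
 \io(u(t)-\widehat u(t))_+\le\io(u(0)-\widehat u(0))_+\qquad\mbox{for all }t>0.
\end{equation}
Moreover,
\begin{equation}\label{BC}
 u(\sig)\ge(\sig/t)^\beta u(t)\qquad\mbox{whenever }0<\sig<t .
\end{equation}
\end{lem}
\proof
Mass conservation follows by testing with $\vp\equiv1$. Lemma \ref{kato}, applied to $f=\Psi(u)-\Psi(\widehat u)$, shows that $\frac d{dt}\io(u-\widehat u)_+=\int_{\{u>\widehat u\}}(u-\widehat u)_t\le0$ for a.e.~$t$, whence \eqref{L1}. For $k>1$, the function $k^{-\beta}u(x,kt)$ is a strong solution with initial value $k^{-\beta}u_0\le u_0$. Thus \eqref{L1} implies \eqref{BC}.
\qed

If $\inf_\Om u(t)>0$, then by \eqref{BC} the function $\Psi(u)$ is integrable over $\Om\times(0,t)$, and $Z(t):=\int_0^t\Psi(u(\sig))\,d\sig$ satisfies
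\begin{equation}\label{Z}
 \Del Z(t)=u(t)-u_0\qquad\mbox{and}\qquad
 Z(t)\ge\begin{cases}(1-m)\,t\,\Psi(u(t))&\mbox{if }m\ne0,\\ t(\ln u(t)-1)&\mbox{if }m=0.\end{cases}
\end{equation}
If $u_0\in C^\infty(\bom)\cap C^2_N$ is positive in $\bom$, then standard theory (\cite{LSU}) and the maximum principle provide a positive classical solution in $C^{2,1}(\bom\times[0,\infty))\cap C^\infty(\bom\times(0,\infty))$. We call these solutions {\em smooth}. For them, \eqref{BC} says that $u_t\le\beta u/t$.

The function $\Phi$ in \eqref{N} is increasing and convex with $\Phi(0)=0$. We shall use that
\begin{equation}\label{young}
 \|\Del\vp\|_1\le N(\vp)\quad\mbox{for }\vp\in\TT,
 \qquad\mbox{and}\qquad
 \xi\xi'\le\xi\ln(e+\xi)+e^{\xi'}\quad\mbox{for }\xi,\xi'\ge0 .
\end{equation}
The following variant of the Herrero--Pierre estimate holds for all $m<1$ and in both directions of time.

\begin{lem}\label{mass}
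There exists $\Gamma=\Gamma(m)>0$ with the following property. Let $u$ be a strong solution, let $t>0$ and $\mu>0$ be such that $u(t)\ge\mu$, and let $\vp\in\TT$. Then $y(\sig):=\io u(\sig)\vp$ satisfies
\[
 \bigg|\ln\frac{\mu+y(t)}{\mu+y(0)}\bigg|\le\Gamma\mu^{m-1}tN(\vp).
\]
\end{lem}
\proof
Write $N=N(\vp)$. We may assume that $N>0$, for otherwise $y$ is constant. It suffices to find $g\in L^1((0,1))$, depending only on $m$, such that
\[
 |y'(\sig)|\le g(\sig/t)\,\mu^{m-1}N\cdot(\mu+y(\sig))\qquad\mbox{for a.e.~}\sig\in(0,t).
\]
If $m>0$, then H\"older's inequality gives
\begin{equation}\label{HP}
 |y'|\le\frac1m\io u^m|\Del\vp|\le\frac1m\,y^mN,
\end{equation}
and we take $g\equiv1/m$. If $m\le0$, put $\mu_\sig:=(\sig/t)^\beta\mu$. Then $u(\sig)\ge\mu_\sig$ by \eqref{BC}, and $y'=\io(\Psi(u)-\Psi(\mu_\sig))\Del\vp$. For $m<0$ this implies $|y'|\le\mu_\sig^mN/|m|$, and we take $g(\xi)=\xi^{\beta-1}/|m|$. For $m=0$, \eqref{young} yields
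\[
 |y'|\le N\ln\frac t\sig+N\io\frac{|\Del\vp|}{N\vp}\Big(\ln\frac u\mu\Big)_+\vp\le N\Big(\ln\frac t\sig+2+\frac y\mu\Big),
\]
and we take $g(\xi)=2-\ln\xi$.
\qed

Our two functionals behave well when the data are smoothed by the heat semigroup.

\begin{lem}\label{jensen}
For all $\sig,t>0$ we have $\Lambda(t,e^{\sig\Del}u_0)\ge\Lambda(t,u_0)$ and $\Sigma(t,e^{\sig\Del}u_0)\le\Sigma(t,u_0)$.
\end{lem}
\proof
Let $\vp\in\TT$ and $\psi:=e^{\sig\Del}\vp\in\TT$, so that $\Del\psi=e^{\sig\Del}\Del\vp$. Jensen's inequality for the probability measures $H(\sig,x,y)\vp(y)\,dy/\psi(x)$ shows that
\[
 \Phi\Big(\frac{|\Del\psi|}{a\psi}\Big)\psi\le e^{\sig\Del}\Big[\Phi\Big(\frac{|\Del\vp|}{a\vp}\Big)\vp\Big]\qquad\mbox{for all }a>0.
\]
Thus $N(\psi)\le N(\vp)$. Since $\io(e^{\sig\Del}u_0)\vp=\io u_0\psi$, both claims follow.
\qed

\section{Upper bounds. A barrier and a duality argument}
In this section $m\in(0,1)$, and $p:=1/m$ is the exponent conjugate to $\beta$. We first show that a solution of a stationary inequality forces blow-down, however large that solution is.

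\begin{lem}\label{barrier}
There exists $\Gamma_1=\Gamma_1(m)>0$ such that if $u$ is a smooth solution, and if $\lam>0$, $K>0$ and $0\le z\in C^2_N$ satisfy
\begin{equation}\label{stat}
 -\lam\Del z\ge u_0+z^p-K\qquad\mbox{in }\Om,
\end{equation}
then $u(t)\le\Gamma_1K$ for all $t\ge\Gamma_1\lam$.
\end{lem}
\proof
Replacing $u$, $z$ and $\lam$ by $K^{-1}u(x,K^{1-m}t)$, $K^{-m}z$ and $K^{m-1}\lam$, we may assume that $K=1$. By concavity of $\Psi$, the function $D:=Z-\lam z-t\Psi(1)$ satisfies
\[
 D_t=\Psi(u)-\Psi(1)\le u-1\le u-u_0-\lam\Del z=\Del D .
\]
As $D(0)\le0$ and $\frac{\partial D}{\partial\nu}=0$, we get $D\le0$. In view of \eqref{Z}, therefore,
\begin{equation}\label{start}
 u^m(\lam)\le\beta z+\beta .
\end{equation}
Now fix $L:=2\cdot5^{p-1}\beta^{2p-1}$ and $k\ge4\beta^2$ with $k^p\ge2L\beta$. For $0\le t\le T:=L\lam$ let
\[
 \theta(t):=\beta\Big(1-\frac tT\Big)^\beta,\qquad Y:=\theta z+k\Big(1+\frac tT\Big),\qquad \xi:=\beta^2\Big(1-\frac tT\Big)^{\beta-1}z .
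\]
Then $TY_t=k-\xi$ and $\theta z\le\xi$, and $\xi^p=\beta^{2p-1}\theta z^p$ because $(\beta-1)p=\beta$. We claim that
\begin{equation}\label{super}
 TY^{p-1}Y_t\ge L\theta(1-z^p).
\end{equation}
Where $\xi\le k/2$, the left-hand side is at least $k^p/2\ge L\theta$. Where $\xi>k/2$, we have $Y\le5\xi$ and $z\ge2$, so that
\[
 TY^{p-1}Y_t\ge-5^{p-1}\xi^p=-\tfrac12L\theta z^p\ge L\theta(1-z^p).
\]
This proves \eqref{super}. Since $T\Del Y\le L\theta(1-z^p)$ by \eqref{stat}, we conclude that $(Y^p)_t\ge\Del\Psi(Y^p)$. By \eqref{start} and the classical comparison principle, $u(\lam+T)\le Y^p(T)=(2k)^p$. This bound persists at later times.
\qed

A function $z$ as in \eqref{stat} can be produced by separation of convex sets, in the spirit of \cite{BP}.

\begin{lem}\label{dual}
There exists $\Gamma_2=\Gamma_2(m)>0$ such that each smooth solution satisfies
\[
 \|u(\Gamma_2t)\|_\infty\le\Gamma_2\Sigma(t,u_0)\qquad\mbox{for all }t>0.
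\]
\end{lem}
\proof
Let $K>\Sigma(t,u_0)$. The set
\[
 \mathcal C:=\big\{f\in C^0(\bom)\ \big|\ f<K-\beta t\Del w-m|w|^p\mbox{ in $\bom$ for some }w\in C^2_N\big\}
\]
is nonempty, open and convex. Suppose that $u_0\notin\mathcal C$. By the Hahn--Banach theorem, there is a nonzero Radon measure $\pi$ on $\bom$ with $\int f\,d\pi\le\int u_0\,d\pi$ for all $f\in\mathcal C$. Since $\mathcal C$ is stable under subtraction of nonnegative functions, $\pi$ is nonnegative, and we normalize it to have mass one. Then
\[
 K-\int\big(\beta t\Del w+m|w|^p\big)\,d\pi\le\int u_0\,d\pi\qquad\mbox{for all }w\in C^2_N .
\]
We apply this to $e^{\sig\Del}w$ and use that $|e^{\sig\Del}w|^p\le e^{\sig\Del}|w|^p$. For $\vp:=e^{\sig\Del}\pi\in\TT$, this gives
\[
 K-\io\big(\beta tw\Del\vp+m|w|^p\vp\big)\le\int u_0\,d\pi ,
\]
and by density this holds for all $w\in L^p(\Om)$. The maximum of the left-hand side over $w$ is $K+\frac1\beta(\beta tN(\vp))^\beta\ge K+(tN(\vp))^\beta$. Hence
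\[
 \Sigma(t,u_0)\ge\io u_0\vp-(tN(\vp))^\beta\ge K+\int(e^{\sig\Del}u_0-u_0)\,d\pi\to K\qquad\mbox{as }\sig\searrow0,
\]
a contradiction. Thus $u_0<K-\beta t\Del w-m|w|^p$ in $\bom$ for some $w\in C^2_N$.

At a minimum point of $w$ we have $\Del w\ge0$; on the boundary this is due to the Neumann condition. Therefore $m|\min w|^p\le K$, so that $z:=\frac12m^m(w-\min w)$ satisfies $z^p\le m|w|^p+K$. Hence \eqref{stat} holds with $\lam=2\beta m^{-m}t$ and with $2K$ in place of $K$. We apply Lemma \ref{barrier} and let $K\searrow\Sigma(t,u_0)$.
\qed

\section{Lower bounds. An eigenfunction as test function}
We return to arbitrary $m<1$. At a fixed time, the inequality $u_t\le\beta u/t$ is an elliptic inequality for $u(t)$. The next lemma, which is the core of the paper, turns it into a test function that detects the minimum.

\begin{lem}\label{eigen}
There exists $\Gamma_3=\Gamma_3(m,\Om)>0$ such that if $\tau>0$ and $v\in C^2_N$ satisfy
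\[
 \min_{\bom}v=1\qquad\mbox{and}\qquad\tau\Del\Psi(v)\le v\quad\mbox{in }\Om,
\]
then there is $\vp\in\TT$ with $\io v\vp\le\Gamma_3$ and $\tau N(\vp)\le\Gamma_3$.
\end{lem}
\proof
Put
\[
 z:=\Psi(v)-\Psi(1)\ge0,\qquad b:=\Psi(2)-\Psi(1)\qquad\mbox{and}\qquad V:=\frac{4v}{b+z}.
\]
Let $\lam_1>0$ be the principal Neumann eigenvalue of $-\tau\Del+V$, and let $\vp\in\TT$ be the normalized eigenfunction. Thus
\begin{equation}\label{ef}
 \tau\Del\vp=(V-\lam_1)\vp .
\end{equation}

We first show that $\lam_1\le C$. Choose $x_0\in\bom$ with $v(x_0)=1$, and let
\[
 f:=(b-z)_+,\qquad\chi(x):=e^{-|x-x_0|/\sqrt\tau}\qquad\mbox{and}\qquad r:=\min\{\sqrt\tau,1\}.
\]
Then $0\le f\le b$, $\tau|\na\chi|^2=\chi^2$ a.e., and $\io\chi^2\le Cr^n$. On $\{f>0\}=\{v<2\}$ we have $\tau\Del z\le2$ and $V\le8/b$. An integration by parts therefore gives
\begin{align}
 \tau\io|\na(f\chi)|^2+\io Vf^2\chi^2
 &=\tau\io\na f\cdot\na(f\chi^2)+\io(1+V)f^2\chi^2\nonumber\\
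 &=\tau\io f\chi^2\Del z+\io(1+V)f^2\chi^2\le Cr^n.\label{num}
\end{align}
On the other hand, $\Del f\ge-2/\tau$ by Lemma \ref{kato}. With $\sig:=\min\{1,b/4\}r^2$, inequality \eqref{mean} thus yields $b=f(x_0)\le(e^{\sig\Del}f)(x_0)+b/2$. By \eqref{gauss},
\[
 H(\sig,x_0,x)\le Cr^{-n}e^{-2|x-x_0|/r}\le Cr^{-n}\chi^2(x),
\]
and consequently
\[
 \frac{b^2}4\le(e^{\sig\Del}f^2)(x_0)\le Cr^{-n}\io f^2\chi^2 .
\]
Together with \eqref{num}, this bounds the Rayleigh quotient of $f\chi$, and hence $\lam_1$.

Next, we have $zV\ge2v$ on $\{v\ge2\}$, and so $zV\ge2v-4$ in $\Om$. Testing $\tau\Del z\le v$ with $\vp$ and using \eqref{ef}, we find that
\[
 \io v\vp\ge\io z(V-\lam_1)\vp\ge2\io v\vp-4-\lam_1\io z\vp .
\]
Since $\Psi$ grows sublinearly and $\lam_1\le C$, we have $\lam_1z\le v/2+C$. It follows that $\io v\vp\le C$.

Finally, $V\le Cv^{1-m}$ if $m>0$, $V=4v/\ln(2v)$ if $m=0$, and $V\le Cv$ if $m<0$. In each case $\Phi(V)\le Cv$. Thus
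\[
 \io\Phi\Big(\frac{\tau|\Del\vp|}{\vp}\Big)\vp\le\io\big(\Phi(V)+\Phi(\lam_1)\big)\vp\le C,
\]
which by convexity of $\Phi$ implies that $\tau N(\vp)\le C$.
\qed

Lemma \ref{mass} carries this information back to the initial time.

\begin{lem}\label{lower}
Each smooth solution satisfies $u(t)\ge c\,\Lambda(t,u_0)$ for all $t>0$.
\end{lem}
\proof
Let $\mu:=\min u(t)$. As $\Del\Psi(u)\le\beta u/t$, Lemma \ref{eigen} applies to $v:=u(t)/\mu$ and $\tau:=t\mu^{m-1}/\beta$. It provides $\vp\in\TT$ with
\[
 \io u(t)\vp\le\Gamma_3\mu\qquad\mbox{and}\qquad tN(\vp)\le\beta\Gamma_3\mu^{1-m}.
\]
By Lemma \ref{mass}, $\io u_0\vp\le e^{\beta\Gamma\Gamma_3}(1+\Gamma_3)\mu$. Hence $\Lambda(t,u_0)\le C\mu$.
\qed

To estimate $\Lambda$ from below, we determine how large $N(\vp)$ must be if $\vp$ is small on a set of given measure.

\begin{lem}\label{level}
Assume \eqref{init}. Then for all $t>0$ and $\eta\in(0,|\Om|]$,
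\[
 \Lambda(t,u_0)\ge c\min\bigg\{\Big(\frac t{\omega(\eta)}\Big)^\beta,\ \inf_{|E|\le\eta}\int_{\Om\setminus E}u_0\bigg\}.
\]
In particular, $\Lambda(t,u_0)>0$.
\end{lem}
\proof
The last claim follows from the first on choosing $\eta$ small. Let $\vp\in\TT$, $N:=N(\vp)$ and $d:=1/|\Om|$. If $|\{\vp\le d/2\}|\le\eta$, then $\io u_0\vp\ge\frac d2\inf_{|E|\le\eta}\int_{\Om\setminus E}u_0$. Otherwise we pick $E\subset\{\vp\le d/2\}$ with $|E|=\eta$, and it suffices to prove that $\omega(\eta)N\ge c$.

Let $f:=(d-\vp)_+$ and $h:=|\Del\vp|\one_{\{\vp<d\}}$. By Lemma \ref{kato}, $\Del f\ge-h$ and $f\le e^\Del f+Ph$. Moreover,
\[
 \|e^\Del f\|_\infty\le C\|\vp-d\|_1\le C\|\Del\vp\|_1\le CN,
\]
where the second step is dual to the $L^\infty$ estimate for the Neumann problem. Averaging over $E$, we obtain
\begin{equation}\label{lev1}
 \frac d2\le CN+\io\psi h,\qquad\mbox{where }\psi:=\frac1\eta P\one_E .
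\end{equation}
By \eqref{gauss}, the mean value of $\psi$ over any set of measure $\xi$ is at most $\int_0^1\min\{\frac1\xi,\frac1\eta,C\sig^{-n/2}\}\,d\sig$. The decreasing rearrangement of $\psi$ therefore satisfies
\begin{equation}\label{lev2}
 \psi^*(\xi)\le C\zeta(\max\{\xi,\eta\})\qquad\mbox{for }\xi\in(0,|\Om|).
\end{equation}
We claim that $\io\psi h\le C\omega(\eta)N$. For $m<0$ this is immediate from \eqref{lev2}. For $m>0$, H\"older's inequality and the definition of $\omega$ give
\[
 \io\psi h\le d^m\|\psi\|_{1/m}N\le C\bigg(\int_0^{|\Om|}\zeta^{1/m}(\max\{\xi,\eta\})\,d\xi\bigg)^mN\le C\omega(\eta)N .
\]
For $m=0$ we have $\zeta\le\omega\ell$, and $\omega(\xi)\le C\omega(\eta)$ for $\xi\ge\eta$. Thus $\psi^*(\xi)\le\frac a2\ell(\xi)$ with some $a=C\omega(\eta)$, so that $\io e^{\psi/a}\le C$. By \eqref{young},
\[
 \io\psi h=aN\int_{\{\vp<d\}}\frac{|\Del\vp|}{N\vp}\cdot\frac\psi a\cdot\vp\le aN\Big(1+d\io e^{\psi/a}\Big)\le C\omega(\eta)N .
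\]
Since $\omega\ge c$, the claim and \eqref{lev1} show that $\omega(\eta)N\ge c$.
\qed

\section{Passage to integrable data. Proofs of the two-sided estimates}
We now construct the solution from smooth approximations.

\medskip
\proofof{Proposition \ref{exist}}
Uniqueness follows from \eqref{L1}. Let $u_j$ be the smooth solution with initial value $e^{\Del/j}u_0$. By \eqref{L1}, $u_j(t)$ converges in $L^1(\Om)$, uniformly in $t\ge0$, to a continuous limit $u(t)$ with $u(0)=u_0$. By Lemmata \ref{lower}, \ref{jensen} and \ref{level},
\begin{equation}\label{lowj}
 u_j(t)\ge c\,\Lambda(t,u_0)>0 .
\end{equation}
Fix $0<t_0<T$ and put $Q:=\Om\times(t_0,T)$. As $\Lambda$ is nondecreasing in $t$, there is $\delta>0$ with $u_j\ge\delta$ in $\overline Q$ for all $j$. Since $\Psi$ is Lipschitz continuous on $[\delta,\infty)$, we infer that $\Psi(u_j)\to\Psi(u)$ in $C^0([t_0,T];L^1(\Om))$, and so
\begin{equation}\label{int}
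 \Del\int_{t_0}^t\Psi(u(\sig))\,d\sig=u(t)-u(t_0)\qquad\mbox{for }t\in(t_0,T).
\end{equation}
It remains to show that $u_t\in L^1(Q)$, for then \eqref{int} can be differentiated in $L^1(\Om)$ at a.e.~$t$.

From $u_{jt}\le\beta u_j/t$ and mass conservation we get
\begin{equation}\label{ut}
 \io|u_{jt}|=2\io(u_{jt})_+\le\frac{2\beta}t\|u_0\|_1 .
\end{equation}
Fix $k>\delta$, and let $z_j:=\Psi(u_j)$ and $f_j:=(\Psi(2k)-z_j)_+$. By \eqref{ut}, the integrals
\[
 \int_{\{f_j>0\}}|\na z_j|^2=\io f_ju_{jt}
\]
are bounded uniformly in $j$ and $t\in[t_0,T]$. Another integration by parts shows that
\[
 \frac12\frac d{dt}\io f_j^2|\na z_j|^2+\io f_j^2u_j^{m-1}u_{jt}^2=\io f_jz_{jt}|\na z_j|^2 .
\]
The right-hand side is uniformly bounded from above, because $z_{jt}\le\beta u_j^m/t$ and $\delta\le u_j\le2k$ on $\{f_j>0\}$. Hence $\partial_t\min\{u_j,k\}$ is bounded in $L^2(Q)$, and so $g_k:=\partial_t\min\{u,k\}$ belongs to $L^2(Q)$. By \eqref{ut}, $g_k$ is bounded in $L^1(Q)$ independently of $k$, and by the chain rule $g_k=g_l\one_{\{u<k\}}$ for $l>k$. By monotone convergence, $g_k$ thus converges in $L^1(Q)$ as $k\to\infty$. Its limit is $u_t$.
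\qed

\proofof{Theorem \ref{main}}
The positivity of $\Lambda$ and the left inequality in \eqref{main1} follow from \eqref{lowj}. For the right one, let $\mu:=\inf_\Om u(t)>0$ and $\vp\in\TT$. If $\Gamma\mu^{m-1}tN(\vp)>\ln\frac43$, then $\mu\le C(tN(\vp))^\beta$. Otherwise Lemma \ref{mass} gives
\[
 2\mu\le\mu+\io u(t)\vp\le\frac43\Big(\mu+\io u_0\vp\Big),
\]
that is, $\mu\le2\io u_0\vp$. We take the infimum over $\vp$.
\qed

\proofof{Corollary \ref{explicit}}
Theorem \ref{main} and Lemma \ref{level} give \eqref{ex1}. Choose $\eta:=2^{-\frac r{r-q}}\eta_0$. If $|E|\le\eta$, then by H\"older's inequality $\int_Eu_0^q\le\|u_0\|_r^q\,\eta^{1-q/r}=\frac12\|u_0\|_q^q$, and hence
\[
 \frac12\|u_0\|_q^q\le\int_{\Om\setminus E}u_0^q\le|\Om|^{1-q}\Big(\int_{\Om\setminus E}u_0\Big)^q .
\]
As $\omega(\eta)/\omega(\eta_0)$ is bounded in terms of $m,n,q$ and $r$, we obtain \eqref{ex2}.
\qed

\proofof{Theorem \ref{sup}}
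Lemmata \ref{dual} and \ref{jensen} give $u_j(t)\le\Gamma_2\Sigma(t/\Gamma_2,u_0)$, and this bound passes to $u$. Conversely, an integration of \eqref{HP} shows that for every $\vp\in\TT$,
\[
 \io u_0\vp\le\Big(\|u(t)\|_\infty^{1-m}+\frac tmN(\vp)\Big)^\beta\le2^\beta\|u(t)\|_\infty+\Big(\frac{2t}mN(\vp)\Big)^\beta .
\]
Thus $\Sigma(2t/m,u_0)\le2^\beta\|u(t)\|_\infty$. Since $\Sigma$ is nonincreasing in $t$, the theorem follows.
\qed

\section{Blow-down. Proofs of Theorem \ref{char} and Corollary \ref{endpoint}}
If $u_0$ is regularizing, then by uniqueness the strong solution is bounded at each $t>0$. Conversely, suppose that $u(t)\in L^s(\Om)$ for all $t>0$ and some $s>\max\{1,s_c\}$. Then (A), applied at arbitrarily small initial times, shows together with uniqueness that $u_0$ is regularizing. We use both facts without further mention.

\medskip
\proofof{Theorem \ref{char} i)}
Let $u_0$ be regularizing. For $\psi\in C^2_N$ and $\delta>0$, the function $\vp:=(\psi^2+\delta)^{\beta/2}$ satisfies $\Del\vp\ge-\beta\vp^m|\Del\psi|$ by convexity. For $y(t):=\io u(t)\vp$, H\"older's inequality therefore gives $y'\ge-\frac\beta my^m\|\Del\psi\|_\beta$. Integrating and letting $\delta\searrow0$, we arrive at
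\[
 \Big(\io u_0|\psi|^\beta\Big)^{1/\beta}\le\|u(t)\|_\infty^{1/\beta}\|\psi\|_\beta+\frac tm\|\Del\psi\|_\beta\qquad\mbox{for all }t>0 .
\]
By density, this holds for all $\psi\in W^{2,\beta}_N$. As $t$ is arbitrary, Rellich's theorem implies that the embedding is compact.

Conversely, let the embedding be compact. By (A) we may assume that $m\le m_c$, that is, $n\ge2\beta>2$. Put $p:=1/m$ and $\rho_K:=u_0\one_{\{u_0>K\}}$. The operator $G$ maps the unit ball of $L^\beta(\Om)$ into a bounded subset of $W^{2,\beta}_N$, hence into a compact subset of $L^\beta(\Om;u_0\,dx)$. Therefore
\[
 A_K:=\sup_{\|f\|_\beta\le1}\io\rho_K|Gf|^\beta\to0\qquad\mbox{as }K\to\infty .
\]
Given $\lam>0$, let $a:=2(2/\lam)^p$. By Lemma \ref{MV} in the appendix, we can fix $K$ so large that $w:=G\rho_K\in L^p(\Om)$ satisfies $aG(w^p)\le w$. For $z:=\frac1\lam(w+aG(w^p))$ we then have $0\le\lam z\le2w$, and so
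\[
 \lam(z-\Del z)=\rho_K+aw^p\ge u_0-K+2z^p .
\]
Thus $-\lam\Del z\ge u_0+z^p-K'$, where $K':=K+\max_{\xi\ge0}(\lam\xi-\xi^p)$. By Jensen's inequality, the same holds classically with $e^{\Del/j}z$ and $e^{\Del/j}u_0$ in place of $z$ and $u_0$. Lemma \ref{barrier} gives $u_j(\Gamma_1\lam)\le\Gamma_1K'$ for all $j$. Hence $u(\Gamma_1\lam)$ is bounded for every $\lam>0$.
\qed

\proofof{Theorem \ref{char} ii)}
Since $e^{-1}Pu_0\le Gu_0\le Pu_0+C\|u_0\|_1$, we may replace $G$ by $P$ in the criterion. By \eqref{Z} and \eqref{mean},
\[
 Z(t)=e^\Del Z(t)+Pu_0-Pu(t),
\]
where $e^\Del Z(t)$ is bounded. Thus \eqref{Z} yields $u(t)\le e^{1+Z(t)/t}\le Ke^{Pu_0/t}$ with some $K=K(t,u_0)$. If the criterion holds, then $u(t)\in L^s(\Om)$ for all finite $s$ and all $t>0$, so that $u_0$ is regularizing.

Conversely, if $u(t)$ is bounded, then so is $Pu_0-Z(t)$. By Jensen's inequality,
\[
 \io e^{Z(t)/t}\le\frac1t\int_0^t\io u=\|u_0\|_1 .
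\]
Hence $e^{Pu_0/t}\in L^1(\Om)$, and $t>0$ is arbitrary.
\qed

\proofof{Theorem \ref{char} iii)}
By \eqref{Z},
\begin{equation}\label{W}
 -Z(t)=\frac1{|m|}\int_0^tu^m(\sig)\,d\sig\le\frac{(1-m)t}{|m|}\,u^m(t).
\end{equation}
Let $u_0$ be regularizing, and put $W:=-Z(t)$. This function is bounded by \eqref{W} and Theorem \ref{main}, and $\inf_\Om W>0$ because $u$ is bounded in $\Om\times(t/2,t)$. By \eqref{Z} and \eqref{W},
\[
 \Del W=u_0-u(t)\ge u_0-\Big(\frac{(1-m)t}{|m|}\Big)^{1/|m|}W^{1/m}.
\]
The last coefficient tends to zero with $t$, so the criterion holds.

Conversely, assume the criterion and fix $t>0$. The function
\[
 \widetilde W:=-\frac1t\int_0^tZ(\sig)\,d\sig=\frac1{|m|}\int_0^t\Big(1-\frac\sig t\Big)u^m(\sig)\,d\sig
\]
satisfies $\Del\widetilde W=u_0-\frac1t\int_0^tu(\sig)\,d\sig$. By Jensen's inequality for the convex function $\xi\mapsto\xi^{1/m}$,
\[
 \frac1t\int_0^tu(\sig)\,d\sig\ge\frac12\int_0^tu(\sig)\cdot\frac2t\Big(1-\frac\sig t\Big)d\sig\ge\eps\widetilde W^{1/m},
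 \qquad\eps:=\frac12\Big(\frac{2|m|}t\Big)^{1/m}.
\]
In particular, $\widetilde W^{1/m}\in L^1(\Om)$. If $W$ is the function that the criterion provides for this $\eps$, then
\[
 \Del(W-\widetilde W)\ge\eps\big(\widetilde W^{1/m}-W^{1/m}\big).
\]
The right-hand side is positive on $\{W>\widetilde W\}$, so by Lemma \ref{kato} this set is null. Thus $-Z(t)\ge\widetilde W\ge\inf_\Om W>0$, and \eqref{W} shows that $u(t)$ is bounded.
\qed

For $m<0$, the criterion can be verified by looking at just one sequence of scales.

\begin{lem}\label{scale}
Let $m<0$, and let $s\ge1$ be such that $s>n/2$. Assume \eqref{init}, and suppose that there are $\tau_k\in(0,1]$ and decompositions $u_0=f_k+g_k$ with
\[
 \tau_k^{\beta-\frac n{2s}}\|f_k\|_s+\tau_k^\beta\|g_k\|_\infty\to0\qquad\mbox{as }k\to\infty .
\]
Then $u_0$ is regularizing.
\end{lem}
\proof
Let $R_k:=(1-\tau_k\Del)^{-1}u_0$ and $M_k:=\|R_k\|_\infty>0$. By \eqref{gauss}, $M_k\le C\tau_k^{-n/(2s)}\|f_k\|_s+\|g_k\|_\infty$ with $C=C(s,\Om)$, so that $\tau_kM_k^{1-m}\to0$. The function $W:=\tau_k(2M_k-R_k)$ takes values in $[\tau_kM_k,2\tau_kM_k]$, and
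\[
 \Del W=u_0-R_k\ge u_0-M_k\ge u_0-(2\tau_kM_k^{1-m})^{1/|m|}W^{1/m}.
\]
Hence Theorem \ref{char} iii) applies.
\qed

\proofof{Corollary \ref{endpoint}}
Any nonnegative $u_0\in L^{s_c}(\Om)$ can be split into nonnegative parts $u_0=f+g$, with $g$ bounded and $\|f\|_{s_c}$ arbitrarily small. If $m<0$, then Lemma \ref{scale} applies with $s=s_c$, because $\beta=\frac n{2s_c}$.

If $m=0$, then $s_c=n/2$. For integers $k\ge n/2$, \eqref{gauss} gives
\[
 \|Pf\|_k\le C\|f\|_{n/2}\int_0^1\sig^{-1+\frac n{2k}}\,d\sig\le Ck\|f\|_{n/2}.
\]
Given $a>0$, the exponential series for $\io e^{aPf}$ thus converges if $\|f\|_{n/2}$ is small. As $Pg$ is bounded, Theorem \ref{char} ii) applies.

If $m>0$, then $s_c\ge1$ forces $n\ge3$. When $s_c>1$, the H\"older and Sobolev inequalities show that
\[
 \io u_0|\psi|^\beta\le C\|f\|_{s_c}\|\psi\|_{W^{2,\beta}(\Om)}^\beta+\|g\|_\infty\|\psi\|_\beta^\beta ,
\]
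so that the embedding in Theorem \ref{char} i) is compact. When $s_c=1$, we have $\beta=n/2>1$, and $W^{2,\beta}_N$ contains an unbounded function $\psi$, for instance a cut-off version of $\ln\ln\frac1{|x-x_0|}$ with $x_0\in\Om$. Then $\io u_0|\psi|^\beta=\infty$ for some nonnegative $u_0\in L^1(\Om)$, and this $u_0$ is not regularizing.
\qed

\section{Optimality. Proofs of Propositions \ref{opt} and \ref{sum}}
By Theorem \ref{main}, an upper bound for the infimum only requires a suitable test function.

\medskip
\proofof{Proposition \ref{opt}}
We may assume that $x_0=0$. Fix $R>0$ with $\overline B_{2R}\subset\Om$, and $\chi\in C_0^\infty(B_{2R})$ with $0\le\chi\le1$ and $\chi=1$ on $B_R$; constants may now depend on these choices. For $\eps<\eps_0:=R/2$, put $L:=\ln(2R/\eps)$ and
\[
 h:=(1-\chi\gamma)_+,\qquad
 \gamma(x):=\begin{cases}
 (\eps/|x|)^{n-2}&\mbox{if $n\ge3$ and $m<m_c$},\\
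 L^{-1}\ln(2R/|x|)&\mbox{if $n=2$ and $m<0$, or if $m=m_c>0$},\\
 1&\mbox{otherwise.}
 \end{cases}
\]
Then $0\le h\le1$, with $h=0$ on $B_\eps$ and $h=1$ outside $B_{2R}$. Let $k:=\max\{3,2\beta\}$ and $F:=(|\Del h|+|\na h|^2)\one_{\{h>0\}}$, so that $h^k\in C^2_N$ and $|\Del h^k|\le k^2h^{k-2}F$. For $\delta\in(0,1)$, let $\vp_\delta\in\TT$ be the normalized multiple of $h^k+\delta$. The function $\Phi(\xi)/\xi$ is nondecreasing, and $h^k\Phi(\xi/h^2)\le2\Phi(\xi)$ where $h>0$. Hence
\[
 \io\Phi\Big(\frac{|\Del\vp_\delta|}{a\vp_\delta}\Big)\vp_\delta\le C\io\Phi\Big(\frac{k^2F}a\Big)\qquad\mbox{for all }a>0.
\]
Write $\omega=\omega(|B_\eps|)$. By convexity of $\Phi$, we obtain $N(\vp_\delta)\le C/\omega$ once we have checked that
\begin{equation}\label{F}
 \io\Phi(\omega F)\le C .
\end{equation}
If $n\ge3$ and $m<m_c$, then $\gamma$ is harmonic away from the origin, whence $F\le C\eps^{-2}$ and $\io F\le C\eps^{n-2}$. So the integral in \eqref{F} is at most $C\eps^n\Phi(C\omega\eps^{-2})$. This is bounded, since $\omega\eps^{-2}$ is comparable to $\eps^{-n}$, $\eps^{-n}/L$ and $\eps^{-n/\beta}$ for $m<0$, $m=0$ and $m>0$, respectively. If $n=2$ and $m<0$, then $\gamma$ is again harmonic, $\io F\le C/L$ and $\omega\le CL$. If $m=m_c>0$, then $2\beta=n$ and $F\le CL^{-1}|x|^{-2}\one_{\{|x|>\eps\}}$, so that $\io(\omega F)^\beta\le CL^{m\beta+1-\beta}=C$. In the remaining cases $\omega=1$ and $F\le C$. This proves \eqref{F}.

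As $\io u_0\vp_\delta\to0$ for $\delta\searrow0$, we conclude that $\Lambda(t,u_0)\le C(t/\omega)^\beta$, and Theorem \ref{main} gives the first claim. If $u_0$ vanishes on a ball $B\subset\Om$, the same argument with a fixed nontrivial $h\in C_0^\infty(B;[0,1])$ bounds $t^{-\beta}\inf_\Om u(t)$ from above. The bound from below follows from \eqref{ex1}.
\qed

To prove the last statement, we distribute the singularity in (B) over alternating annuli.

\medskip
\proofof{Proposition \ref{sum}}
Assume that $0\in\Om\subset B_{r_0}$, and choose $r_0>1\ge r_1>r_2>\dots>0$ with $r_{k+1}/r_k\to0$. For $i\in\{0,1\}$ and $x\in\Om$, let
\[
 u_0^{(i)}(x):=|x|^{-2\beta}\sum_{k\equiv i\ ({\rm mod}\ 2)}\one_{\{r_{k+1}\le|x|<r_k\}} .
\]
By (B), the sum $u_0^{(0)}+u_0^{(1)}=|x|^{-2\beta}$ is not regularizing. Since $m<\min\{0,m_c\}$, we can pick $s$ with $\max\{1,n/2\}<s<s_c$. Fix $i$, and let $k\ge1$ have the other parity. Then $u_0^{(i)}$ vanishes for $r_{k+1}\le|x|<r_k$, so it splits as $f_k+g_k$ with
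\[
 \|f_k\|_s\le Cr_{k+1}^{\frac ns-2\beta}\qquad\mbox{and}\qquad\|g_k\|_\infty\le r_k^{-2\beta},
\]
where $C$ is independent of $k$. For $\tau_k:=r_kr_{k+1}$, the expression in Lemma \ref{scale} is at most
\[
 C\Big(\frac{r_{k+1}}{r_k}\Big)^{\frac n{2s}-\beta}+\Big(\frac{r_{k+1}}{r_k}\Big)^\beta .
\]
This tends to zero because $s<s_c$. Hence $u_0^{(i)}$ is regularizing.
\qed

\section{Appendix: A pointwise consequence of the trace inequality}
In $\R^n$, the following result is due to Maz'ya and Verbitsky (\cite{MV}). We include the known argument in a form suited to the Neumann resolvent.

\begin{lem}\label{MV}
Let $0<m\le m_c$ and $p:=1/m$. Suppose that $0\le\rho\in L^1(\Om)$ and $A\ge0$ satisfy $\io\rho\,|Gf|^\beta\le A\|f\|_\beta^\beta$ for all $f\in L^\beta(\Om)$. Then $G\rho\in L^p(\Om)$ and
\[
 G\big((G\rho)^p\big)\le CA^{p-1}G\rho\qquad\mbox{a.e.~in }\Om .
\]
\end{lem}
\proof
Here $n\ge2\beta>2$. By \eqref{gauss}, the kernel of $G$ is comparable to $|x-y|^{2-n}$. Fix $x\in\Om$, write $D_r:=B_r(x)\cap\Om$, and note that for $f\ge0$,
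\begin{equation}\label{rep}
 c\,Gf(x)\le\int_0^\infty r^{1-n}\Big(\int_{D_r}f\Big)dr\le C\,Gf(x).
\end{equation}
Put $M(r):=\int_{D_r}\rho$ and $J(r):=\int_r^\infty\sig^{1-n}M(\sig)\,d\sig$. By duality, the hypothesis implies that
\begin{equation}\label{loc}
 \io\big(G(\rho\one_{D_r})\big)^p\le A^{p-1}M(r),
\end{equation}
and in particular $G\rho\in L^p(\Om)$. Applied to $f=\one_{D_r}$, the hypothesis gives $M(r)\le CAr^{n-2\beta}$ for $r\le{\rm diam}\,\Om$, and hence for all $r>0$. Thus $J(r)\le CAr^{2-2\beta}$. As $(\beta-1)(p-1)=1$, this means that $r^2J^{p-1}(r)\le CA^{p-1}$.

On $D_r$ we have $G(\rho\one_{\Om\setminus D_{2r}})\le CJ(r)$. Together with \eqref{loc}, this yields
\[
 \int_{D_r}(G\rho)^p\le CA^{p-1}M(2r)+Cr^nJ^p(r).
\]
By \eqref{rep}, therefore, $G((G\rho)^p)(x)\le CA^{p-1}J(0)+C\int_0^\infty rJ^p(r)\,dr$. Finally, Fubini's theorem shows that
\[
 \int_0^\infty rJ^p(r)\,dr=\frac p2\int_0^\infty\sig^2J^{p-1}(\sig)\,\sig^{1-n}M(\sig)\,d\sig\le CA^{p-1}J(0),
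\]
and $J(0)\le C\,G\rho(x)$ by \eqref{rep}.
\qed

\end{document}
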